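# The number and the shape of generalized permutahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice generalized permutahedra in the cube $[0,k]^n$, also called $k$-polymatroids, form a Hopf monoid that extends the one of matroids. We determine the logarithm of their number asymptotically whenever $k$ is even or tends to infinity, at any rate. It is the sum of the $k/2$ largest of the numbers $\binom nr\log(1+1/j)$. We give three applications:

1. The generalized permutahedra in the unit cube fill a volume of $\big((1+o(1))/\sqrt{2\pi en}\big)^{2^n}$, and a random one has an explicit limit shape.
2. A random generalized permutahedron is hypergraphic with probability $\big((1+o(1))\sqrt{8\pi e^3n}\,/2^n\big)^{2^n}$. This answers a question of Aguiar and Ardila.
3. Entropy functions make up a doubly exponentially small fraction of all polymatroids.

We also show that for fixed odd $k\ge5$ the construction that is optimal in the other cases can be beaten.

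## 1. Introduction

**Generalized permutahedra in a cube.** Generalized permutahedra are the polytopes that encode submodular functions [4, 14]. Aguiar and Ardila [1] organized them into a Hopf monoid $\mathrm{GP}$, inside which one finds graphs, matroids, hypergraphs, and many other families. How much of $\mathrm{GP}$ do such families fill? They ask this explicitly for hypergraphs. An answer requires knowing how many generalized permutahedra there are and what most of them look like.

Every generalized permutahedron in $\mathbb R^n$ is the base polytope $\mathcal P(z)$ of a unique submodular function $z:2^{[n]}\to\mathbb R$ with $z(\emptyset)=0$. It lies in the unit cube exactly when
$$0\le z(S\cup i)-z(S)\le 1\qquad\text{for all } i\notin S .$$
These functions form a polytope $\mathcal K_n$ of dimension $N=2^n-1$. The set $\mathcal G_n(k)$ of integer points of $k\mathcal K_n$ indexes the lattice generalized permutahedra in $[0,k]^n$. For each $k$ these sets form a Hopf submonoid of $\mathrm{GP}$, and $k=1$ gives matroids. Write
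$$g_n(k)=|\mathcal G_n(k)|,\qquad B=\binom n{\lfloor n/2\rfloor}.$$

List the numbers
$$\binom nr\log\Big(1+\frac1j\Big),\qquad 1\le r\le n,\quad j\ge1,$$
with multiplicity, in decreasing order $\lambda_1\ge\lambda_2\ge\cdots$. Put $\Lambda_n(x)=\lambda_1+\dots+\lambda_x$ for integers $x\ge0$, and interpolate linearly. Our main theorem is the following.

**Theorem 1.1.** *(Enumeration)* Uniformly in $k\ge1$,
$$\Lambda_n(\lfloor k/2\rfloor)\ \le\ \log g_n(k)\ \le\ \Lambda_n(k/2)+O\big(n^{-1/192}\min(2^n,kB)\big).$$
In particular, $\log g_n(k)\sim\Lambda_n(k/2)$ as $n\to\infty$ if $k$ is even or $k\to\infty$.

The lower bound comes from a simple construction: take a Minkowski sum of doubled hypersimplices, and push its defining inequalities inwards by small independent amounts. The content of the theorem is that this construction captures the whole leading term. The table compares the result with earlier work. Its first four rows are stated up to factors $1+o(1)$.

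| range of $k$ | $\log_2 g_n(k)$ | source |
|---|---|---|
| $k=1$ | between $B/n$ and $2B/n$ | Knuth [10], Bansal–Pendavingh–van der Pol [2] |
| fixed | between $\lfloor k/2\rfloor B$ and $kB$ | Im–Kim [7] |
| fixed and even | $kB/2$ | new |
| fixed, odd, at least 5 | between $(\lfloor k/2\rfloor+0.14)B$ and $kB/2$ | new |
| $k\to\infty$, $k=o(\sqrt n)$ | $\sim kB/2$ | new |
| $k\asymp\sqrt n$ | $\sim\Lambda_n(k/2)/\log 2$ | new |
| $k/\sqrt n\to\infty$ | $N\big(\log_2(k/\sqrt{2\pi en})+o(1)\big)$ | new |

We do not determine the constant for fixed odd $k$, and we prove nothing new about the number of matroids. The difficulty with parity is real: Theorem 9.1 shows that the lower bound of Theorem 1.1 is not sharp for fixed odd $k\ge5$.

**Application A. The typical generalized permutahedron.** Put $p_r=\binom nr/N$ and $\tau_r=\sum_{v>r}p_v$. The numbers $z(S\cup i)-z(S)$ are the coordinates of the vertices of $\mathcal P(z)$. The numbers
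$$\sigma_{R;i,j}(z)=z(R\cup i)+z(R\cup j)-z(R)-z(R\cup\{i,j\})$$
are its edge lengths, measured in units of $e_i-e_j$.

**Theorem 1.2.** *(Volume and limit shape)* We have
$$(\operatorname{vol}\mathcal K_n)^{1/N}=\frac{1+O(n^{-1/192})}{\sqrt{2\pi en}} .$$
Fix $\delta>0$ and a bounded uniformly continuous $f:\mathbb R\to\mathbb R$. There is $\gamma>0$ such that, for large $n$, a uniformly random $z\in\mathcal K_n$ has the following two properties with probability at least $1-e^{-\gamma2^n}$.

1. *(Vertices)* For every $r$, the average of $|z(S\cup i)-z(S)-\tau_r|$ over all pairs with $|S|=r$ and $i\notin S$ is at most $\delta$.
2. *(Edges)* If $U_1,\dots,U_4$ are independent and uniform on $[0,1]$, then
$$\Big|\sum_{r=1}^{n-1}p_r\operatorname*{avg}_{|R|=r-1,\ i,j}f\Big(\frac{2\sigma_{R;i,j}(z)}{p_r}\Big)-\mathbb E f(U_1+U_2+U_3+U_4)\Big|\le\delta .$$

So a typical vertex of a typical generalized permutahedron is close to a vertex of the permutahedron spanned by the permutations of $(\tau_0,\dots,\tau_{n-1})$. These coordinates follow the normal law: $\tau_r=1-\Phi\big((2r-n)/\sqrt n\big)+o(1)$.

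**Application B. Hypergraphic polytopes.** Aguiar and Ardila ask for the probability that a generalized permutahedron is a positive Minkowski sum of standard simplices, under a suitable measure, and for its behavior as $n$ grows [1, Remark 19.3 and Appendix A]. Let $\rho_n$ be the limit, as $k\to\infty$, of the proportion of hypergraphic polytopes among the lattice generalized permutahedra in $[0,k]^n$.

**Theorem 1.3.** The limit exists, and
$$\rho_n^{1/N}=\big(1+O(n^{-1/192})\big)\,\frac{\sqrt{8\pi e^3n}}{2^n}.$$

**Application C. Entropy functions.** The joint entropies of $n$ discrete random variables form a submodular function. Call a limit of such functions *almost entropic*. Zhang and Yeung [19] showed that for $n\ge4$ not every polymatroid is almost entropic. In high dimension, hardly any is.

**Theorem 1.4.** The almost entropic functions occupy at most a fraction $(10/11+o(1))^N$ of the volume of $\mathcal K_n$.

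**Earlier work and methods.** Besides the work in the table, Savitsky [16] enumerated $2$-polymatroids on up to seven elements. Sonthalia, Seigal and Montúfar [17] estimated the solid angle of the submodular cone numerically and bounded it from above. Loho, Padrol and Poullot [12] bounded the number of its rays.

Theorem 1.1 is an analogue of Kleitman's theorem on Dedekind's problem [9], for which Kahn gave an entropy proof [8]. The closest model for our argument is the study of random metric spaces by Kozma, Meyerovitch, Peled and Samotij [11]. Like them, we condition on a few coordinates to make small groups of coordinates nearly independent, an idea that also appears in [13, 15]. The coordinates we reveal are chosen by checksums, as in the codes of Graham and Sloane [6].

References [7] and [18] are quoted from memory. No proof depends on them.

### 1.1 Outline

**Part 1: Counting (Sections 2–5).** Section 2 sets up notation for local inequalities. Section 3 studies $\Lambda_n$ and proves the lower bound. Section 4 constructs the family of coordinates to be revealed. Section 5 proves the upper bound, for any family cut out by a suitable local inequality.

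**Part 2: Consequences (Sections 6–9).** Sections 6, 7 and 8 prove Theorems 1.2, 1.3 and 1.4. Section 9 treats odd $k$.

### 1.2 Conventions

Logarithms are natural and $n$ is large. Implied constants depend only on the test under consideration (Definition 2.1), and never on $k$. We write $S+i$ for $S\cup\{i\}$, and
$$\Lambda=\Lambda_n,\qquad \mathcal E=\min(2^n,kB),\qquad H_n=-\sum_{r=1}^np_r\log p_r .$$
We use the standard estimates $2^n/B\asymp\sqrt n$ and $H_n=\frac12\log(\pi en/2)+O(1/n)$.

# PART 1: Counting

## 2. Preliminaries 1: Cubes, Lubell sums, and tests

An *$m$-cube* is a tuple $Q=(R;i_1,\dots,i_m)$, where $R\subseteq[n]$ and the $i_t$ are distinct elements outside $R$. Its *level* is $|R|$. Its *vertices* are the sets $Q_A=R\cup\{i_t:t\in A\}$ for $A\subseteq[m]$.

A *square* is a $2$-cube. It has a bottom vertex, two middle vertices, and a top vertex. A function $z$ is submodular if and only if $\sigma_Q(z)\ge0$ for all squares $Q$. For submodular $z$, the vertices of $\mathcal P(z)$ are indexed by the orderings of $[n]$: the $i$th coordinate is $z(S+i)-z(S)$, where $S$ is the set of predecessors of $i$ [4].

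For a function $f$ on sets and a function $F$ on $m$-cubes, define the *Lubell sums*
$$\langle f\rangle=\sum_{r=0}^n\operatorname*{avg}_{|S|=r}f(S),\qquad \langle F\rangle=\sum_{r=0}^{n-m}\operatorname*{avg}_{Q\text{ of level }r}F(Q).$$
If $f\ge0$, then $\sum_Sf(S)\le B\langle f\rangle$.

Call $S$ *central* if $\big||S|-n/2\big|\le\sqrt{n\log n}$. By Hoeffding's inequality, at most $2^{n+1}/n^2$ sets are not central. If $Q$ is uniform of level $r$, then $Q_A$ is uniform of size $r+|A|$. Hence, if $f$ is supported on central sets,
$$\langle Q\mapsto f(Q_A)\rangle=\langle f\rangle\qquad\text{for each }A\subseteq[m].\tag{1}$$

**Definition 2.1.** A *test* is a family of linear forms $L_Q(z)=\sum_{A\subseteq[m]}c_A\,z(Q_A)$ with the following property. For some $\kappa>0$, the sums $\sum_{|A|=j}c_A$ equal $-\kappa,2\kappa,-\kappa$ at three consecutive values of $j$, and vanish at all other $j$. The *ratio* of the test is
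$$\theta=\frac1{2\kappa}\sum_A|c_A| .$$
A function $z$ *passes* the test if $L_Q(z)\ge0$ for every $m$-cube $Q$.

The positive coefficients of a test add up to $\kappa\theta$, and the negative ones to $-\kappa\theta$. Submodularity is the test $L=\sigma$, with $m=2$, $\kappa=1$ and $\theta=2$.

**Lemma 2.2.** If $z\in k\mathcal K_n$, then $\langle L(z)\rangle\le\kappa k$ for every test $L$.

*Proof.* Let $\bar z_r$ be the average of $z$ on $r$-sets, and let $s_r=2\bar z_r-\bar z_{r-1}-\bar z_{r+1}$. Then $s_r\ge0$, since it is an average of edge lengths. Moreover
$$\sum_{r=1}^{n-1}s_r=(\bar z_1-\bar z_0)-(\bar z_n-\bar z_{n-1})\le k .$$
The average of $L_Q(z)$ at level $r$ is $\kappa s_{r+j}$, where $j$ is the middle one of the three consecutive values. ∎

## 3. $\Lambda$: Shaved hypersimplices and the lower bound

**Lemma 3.1.** The function $\Lambda$ is increasing and concave, and has the following properties.

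1. For integer $x$, $\Lambda(x)$ is the maximum of $\sum_r\binom nr\log(1+w_r)$ over integers $w_1,\dots,w_n\ge0$ with $\sum w_r\le x$.
2. If $w$ is a random bounded function from sets to nonnegative integers with $w_\emptyset=0$, then $\mathbb E\sum_S\log(1+w_S)\le\Lambda(\mathbb E\langle w\rangle)$.
3. $\Lambda(x+h)-\Lambda(x)\le h\min(B,2^n/x)$ for $x,h>0$.
4. $\Lambda(x)\sim xB\log2$ if $x=o(\sqrt n)$. For all $k\ge1$ we have $\mathcal E=O(\Lambda(k/2))$.
5. $0\le\Lambda(x)/N-(\log x-H_n)\le O(n^{1/4}x^{-1/2})$.

*Proof.* Part 1 holds because $\log(1+w)=\sum_{j\le w}\log(1+1/j)$ and the summands decrease.

For part 2, let $f_{r,j}\in[0,1]$ be the probability that $w_S\ge j$ for a uniform $r$-set $S$. The left side is $\sum f_{r,j}\binom nr\log(1+1/j)$, and $\mathbb E\langle w\rangle=\sum f_{r,j}$. For a given total weight, the former sum is largest when the weight sits on the largest entries of the list.

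For part 3, an entry $\binom nr\log(1+1/j)\ge\lambda$ must have $j\le\binom nr/\lambda$. So at most $2^n/\lambda$ entries are at least $\lambda$, and $\lambda_i\le\min(B,2^n/i)$.

For part 4, note that $\lambda_1=B\log2$. The middle $o(\sqrt n)$ binomial coefficients are $(1-o(1))B$, and the middle $\lceil\sqrt n\rceil$ of them are of order $B$.

For part 5, put $v_r=xp_r$. The choice $w_r=\lfloor v_r\rfloor$ gives the lower bound. For real $w_r\ge0$ with $\sum w_r\le x$, concavity gives $\log(1+w_r)\le\log(1+v_r)+\frac{w_r-v_r}{1+v_r}$. Since $\sum_rp_rw_r/(1+v_r)\le1$, we get
$$\sum_rp_r\log(1+w_r)-\sum_rp_r\log v_r\le\sum_rp_r\Big(\log\big(1+\tfrac1{v_r}\big)+\tfrac1{1+v_r}\Big)\le\frac{2}{\sqrt x}\sum_r\sqrt{p_r}.$$
The last sum is $O(n^{1/4})$, and $\sum_r p_r\log v_r=\log x-H_n$. ∎

The hypersimplex of rank $r$ is the base polytope of $S\mapsto\min(|S|,r)$.

**Proposition 3.2.** Let $w_1,\dots,w_n\ge0$ satisfy $\sum w_r\le k/2$. Let $\xi(\emptyset)=0$, and let $0\le\xi(S)\le w_{|S|}$ for $S\ne\emptyset$. Then
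$$z(S)=2\sum_{r=1}^nw_r\min(|S|,r)-\xi(S)$$
belongs to $k\mathcal K_n$. Consequently
$$\log g_n(k)\ge\Lambda(\lfloor k/2\rfloor),\qquad \log\operatorname{vol}\mathcal K_n\ge-N(\log2+H_n).$$

*Proof.* If the middle vertices of a square have size $r$, its edge length is $2w_r$, minus the two middle values of $\xi$, plus the top and bottom values of $\xi$. This is nonnegative, so $z$ is submodular. Hence every increment $z(S+i)-z(S)$ lies between $z([n])-z([n]\setminus i)\ge w_n\ge0$ and $z(\{i\})\le k$.

Integer choices of $w$ and $\xi$ give the first bound, by Lemma 3.1(1). The choice $k=1$, $w_r=p_r/2$ gives the second. ∎

**Example 3.3.** For $k=2$, double the hypersimplex of rank $\lfloor n/2\rfloor$ and cut off an arbitrary subset of its $B$ vertices. This gives $2^B$ lattice generalized permutahedra. Theorem 1.1 says that there are $2^{(1+o(1))B}$ in all.

## 4. Preliminaries 2: Entropy and pins

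We write $H$ for Shannon entropy, $I$ for mutual information, and $D(P\|P')$ for relative entropy. We use the chain rule, monotonicity under conditioning, and Pinsker's inequality [3]. We also use the following consequence of the data processing inequality. If an event has probability $0$ under $P$ and at least $\pi$ under $P'$, then
$$D(P\|P')\ge-\log(1-\pi)\ge\pi.\tag{2}$$

The next lemma provides a very sparse family of sets that surrounds each central set by a uniformly random cube.

**Lemma 4.1.** *(Pins)* Fix $m$. There is a random family $T\subseteq2^{[n]}$ with the following properties.

1. Every set belongs to $T$ with probability $O(n^{-3/4})$.
2. Let $S$ be central and $A\subseteq[m]$. One can couple $T$ with a uniformly random $m$-cube $Q$ satisfying $Q_A=S$ so that, with probability $1-O(n^{-3})$, all vertices of $Q$ other than $S$ lie in $T$.

*Proof.* Let $q=\lceil n^{3/4}\rceil$. Give each $i\in[n]$ an independent uniform color $(t_i,g_i)\in[m]\times\mathbb Z_q$. Choose $h\in\mathbb Z_q^m$ uniformly and independently. Put
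$$\phi_t(S)=h_t+\sum_{i\in S:\ t_i=t}g_i,\qquad T=\{S:\phi_t(S)=0\text{ for some }t\}.$$
Each set lies in $T$ with probability at most $m/q$.

Let $S$ be central. Except with probability $2mq\,e^{-n/(3mq)}=O(n^{-3})$, every color occurs both inside and outside $S$. In that case:

- for $t\in A$, choose $i_t\in S$ uniformly among the elements of color $(t,\phi_t(S))$;
- for $t\notin A$, choose $i_t\notin S$ uniformly among the elements of color $(t,-\phi_t(S))$.

These elements define a cube $Q$ with $Q_A=S$. If $A'\ne A$ and $t$ lies in the symmetric difference of $A$ and $A'$, then $\phi_t(Q_{A'})=0$. So $Q_{A'}\in T$.

In the exceptional case, choose $Q$ uniformly among the cubes with $Q_A=S$. The law of $Q$ is invariant under the permutations of $[n]$ that preserve $S$. These act transitively on the cubes with $Q_A=S$, so $Q$ is uniform. ∎

## 5. The upper bound

**Theorem 5.1.** Fix a test $L$ on $m$-cubes with ratio $\theta$, and let $\varepsilon=n^{-2^{-m-4}/3}$. Let $1\le k\le n^4$, and let $\mathcal F\subseteq\mathcal G_n(k)$ be a nonempty family of functions that pass $L$. Then
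$$\log|\mathcal F|\le\Lambda(k/\theta)+O(\varepsilon\mathcal E).$$

The idea is as follows. Once a few values of a random member of $\mathcal F$ are revealed, the values on most cubes become nearly independent. Independent values can pass a test only if the whole box spanned by their ranges passes it. This uses up part of the budget in Lemma 2.2, in proportion to the widths of the ranges.

Throughout the proof we use the parameters
$$\eta=\varepsilon^3,\qquad J=\lceil n^{1/8}\rceil,\qquad \ell=\mathcal E/B=\min(k,2^n/B),\qquad K=\lceil k\varepsilon^{-3/2}/\ell\rceil .$$
They satisfy $1\le\ell\le k$ and $\eta^{-2^m}/J\le n^{-1/16}\le\eta$.

Let $X$ be uniform on $\mathcal F$. Each $X(S)$ lies in $\{0,\dots,n^5\}$, so it has entropy $O(\log n)$ under any conditioning.

Let $T_0$ be the family of noncentral sets. Let $T_1,\dots,T_{J+1}$ be independent copies of the family in Lemma 4.1, independent of $X$. Let $Y_j$ record $T_1,\dots,T_j$ together with the values of $X$ on $T_0\cup\dots\cup T_j$.

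### 5.1 Few values remain undetermined

Call $S$ *active* if the conditional law of $X(S)$ given $Y_1$ is not a point mass. Active sets are central.

**Lemma 5.2.** We have $\mathbb E\langle\mathbf 1_{\rm active}\rangle=O(\ell\log n)$. In particular, the expected number of active sets is $O(\mathcal E\log n)$.

*Proof.* Let $S$ be central. Apply Lemma 4.1 to $T_1$ with $A=\emptyset$ and with $A=\{1\}$, and keep only the directions $i_1,i_2$. We obtain a uniform square $Q$ with bottom vertex $S$ and a uniform square $Q'$ with middle vertex $S$. With probability $1-O(n^{-3})$, their other vertices all lie in $T_1$.

Suppose this happens and $\sigma_Q(X)=\sigma_{Q'}(X)=0$. Any submodular $z$ that agrees with $X$ on $T_1$ then has $z(S)\le X(S)$ because of $Q$, and $z(S)\ge X(S)$ because of $Q'$. So $S$ is not active. Since edge lengths are nonnegative integers,
$$\mathbb P(S\text{ is active})\le\mathbb E\sigma_Q(X)+\mathbb E\sigma_{Q'}(X)+O(n^{-3}).$$
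Lemma 2.2 now gives $\mathbb E\langle\mathbf 1_{\rm active}\rangle\le2k+o(1)$. This quantity is also at most the number of central sizes, which is $O(\sqrt{n\log n})$. ∎

### 5.2 Most cubes become nearly independent

Put $h_j=\langle S\mapsto H(X(S)\mid Y_j)\rangle$. This sequence is nonnegative and decreasing, and $h_1=O(\ell\log^2n)$ by Lemma 5.2. Fix $1\le j\le J$ with $h_j-h_{j+1}\le h_1/J$, and put $Y=Y_j$.

Given $Y$, let $D_Q$ be the relative entropy of the conditional law of $(X(Q_A))_{A\subseteq[m]}$ with respect to the product of its marginals.

**Lemma 5.3.** We have $\mathbb E\langle D\rangle=O(\ell\log^2n/J)$.

*Proof.* Write $X_{Q\setminus S}$ for the values of $X$ at the vertices of $Q$ other than $S$. Fix a central set $S$ and $A\subseteq[m]$. Couple $T_{j+1}$ with a cube $Q$ as in Lemma 4.1, independently of $(X,Y)$. Except with probability $O(n^{-3})$, revealing $X$ on $T_{j+1}$ reveals $X_{Q\setminus S}$. Therefore
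$$H(X(S)\mid Y_{j+1})\le\operatorname*{avg}_{Q:\,Q_A=S}H(X(S)\mid Y,X_{Q\setminus S})+O(n^{-3}\log n).$$
Equivalently,
$$\operatorname*{avg}_{Q:\,Q_A=S}I(X(S);X_{Q\setminus S}\mid Y)\le H(X(S)\mid Y_j)-H(X(S)\mid Y_{j+1})+O(n^{-3}\log n).$$
For noncentral $S$ these mutual informations vanish. The chain rule gives
$$\mathbb ED_Q\le\sum_{A\subseteq[m]}I\big(X(Q_A);X_{Q\setminus Q_A}\mid Y\big).$$
Taking Lubell sums, we get $\mathbb E\langle D\rangle\le2^m\big(h_1/J+O(n^{-2}\log n)\big)$. ∎

### 5.3 Wide ranges use up the budget

Given $Y$, define two integers for each set $S$:

- $a_S$ is the smallest integer with $\mathbb P(X(S)\le a_S\mid Y)\ge\eta$;
- $b_S$ is the largest integer with $\mathbb P(X(S)\ge b_S\mid Y)\ge\eta$.

Then $a_S\le b_S$. Call $S$ *stray* if $X(S)\notin[a_S,b_S]$. Given $Y$, this has probability less than $2\eta$, and probability zero if $S$ is not active. Put
$$w_S=\min(K,\,b_S-a_S),\quad \alpha_S=\min\big(K,(X(S)-a_S)_+\big),\quad \beta_S=\min\big(K,(b_S-X(S))_+\big).$$
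These vanish at inactive sets, and $\alpha_S+\beta_S\ge w_S$ always. For a cube $Q$, put
$$M_Q=\sum_{c_A>0}c_A\,\alpha_{Q_A}+\sum_{c_A<0}|c_A|\,\beta_{Q_A}.$$
By (1),
$$\langle M\rangle=\kappa\theta\,\langle\alpha+\beta\rangle\ge\kappa\theta\,\langle w\rangle.\tag{3}$$

**Lemma 5.4.** We have $\mathbb E\big\langle(M-L(X))_+\big\rangle=O(\varepsilon k)$. Consequently $\mathbb E\langle w\rangle\le k/\theta+O(\varepsilon k)$.

*Proof.* Call $Q$ *good* if
$$\sum_{c_A>0}c_A\,a_{Q_A}+\sum_{c_A<0}c_A\,b_{Q_A}\ge0,$$
and *bad* otherwise.

Suppose $Q$ is bad. Consider the event that $X(Q_A)\le a_{Q_A}$ whenever $c_A>0$, and $X(Q_A)\ge b_{Q_A}$ whenever $c_A<0$. It forces $L_Q(X)<0$, so its conditional probability is zero. Under the product of the marginals, it has probability at least $\eta^{2^m}$. Hence $D_Q\ge\eta^{2^m}$ by (2), and Lemma 5.3 gives
$$\mathbb E\langle\mathbf 1_{\rm bad}\rangle=O(\eta\,\ell\log^2n).$$
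By (1) and Lemma 5.2, the cubes with a stray vertex have expected Lubell sum $O(\eta\,\ell\log n)$.

If $Q$ is good and has no stray vertex, subtracting the inequality that defines goodness from $L_Q(X)$ gives $L_Q(X)\ge M_Q$. For any other cube, $M_Q-L_Q(X)\le M_Q=O(K)$. Therefore
$$\mathbb E\big\langle(M-L(X))_+\big\rangle=O(K\eta\,\ell\log^2n)=O(k\varepsilon^{3/2}\log^2n)=O(\varepsilon k).$$
The second statement follows from (3) and Lemma 2.2. ∎

### 5.4 Counting

*Proof of Theorem 5.1.* Let $\nu_S$ be the law of $X(S)$ given $Y$ and given that $S$ is not stray. We claim that
$$\begin{aligned}
\log|\mathcal F|&\le\sum_SH(X(S)\mid Y)+O(\varepsilon\mathcal E)\\
&\le\mathbb E\sum_SH(\nu_S)+O(\varepsilon\mathcal E)\\
&\le\mathbb E\sum_S\log(1+b_S-a_S)+O(\varepsilon\mathcal E)\\
&\le\mathbb E\sum_S\log(1+w_S)+O(\varepsilon\mathcal E).
\end{aligned}\tag{4}$$

*First line.* The family $T_0\cup\dots\cup T_j$ is independent of $X$ and has expected size $O(2^nn^{-5/8})=O(Bn^{-1/8})$. Revealing $X$ there costs entropy $O(Bn^{-1/8}\log n)=O(\varepsilon\mathcal E)$. The remaining entropy $H(X\mid Y)$ is at most $\sum_SH(X(S)\mid Y)$.

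*Second line.* Reveal whether $S$ is stray and, if it is, reveal $X(S)$. This costs $O(\eta\log n)$ for an active set and nothing for an inactive one. By Lemma 5.2, the total is $O(\eta\,\mathcal E\log^2n)$.

*Third line.* The law $\nu_S$ is supported on $[a_S,b_S]$.

*Fourth line.* The summands differ only when $w_S=K$, and then by $O(\log n)$. By Lemma 5.4,
$$\mathbb E\,\#\{S:w_S=K\}\le B\,\mathbb E\langle w\rangle/K=O(\varepsilon^{3/2}\mathcal E).\tag{5}$$

This proves (4). By Lemma 5.4 and parts 2 and 3 of Lemma 3.1,
$$\mathbb E\sum_S\log(1+w_S)\le\Lambda\big(k/\theta+O(\varepsilon k)\big)\le\Lambda(k/\theta)+O(\varepsilon\mathcal E).\qquad∎$$

### 5.5 Large $k$

Larger values of $k$ reduce to $k_0=n^3+4n$ by rounding.

**Lemma 5.5.** For $z\in\mathcal K_n$, put
$$\tilde z(S)=\lfloor n^3z(S)\rfloor+2|S|(2n-|S|).$$
Then $\tilde z\in\mathcal G_n(k_0)$. If $z$ passes a test of ratio $\theta\le4$, so does $\tilde z$. Each fiber of $z\mapsto\tilde z$ lies in a half-open cube of side $n^{-3}$.

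*Proof.* Rounding down decreases $L_Q(n^3z)$ by at most $\kappa\theta$, and the quadratic term adds $4\kappa$. In particular, $\tilde z$ is submodular. The increments of the first term lie in $[0,n^3]$, and those of the second lie in $[0,4n]$. The last claim is immediate. ∎

*Proof of Theorem 1.1.* The lower bound is Proposition 3.2. For $k\le n^4$, the upper bound is Theorem 5.1 with $L=\sigma$, where $\varepsilon=n^{-1/192}$.

For $k>n^4$, apply Lemma 5.5 to $z/k$. This gives $g_n(k)\le\lceil k/n^3\rceil^N g_n(k_0)$. By the case just proved and Lemma 3.1(5),
$$\log g_n(k)\le N\big(\log(k/2)-H_n+O(\varepsilon)\big)\le\Lambda(k/2)+O(\varepsilon N).$$

The final assertion follows from Lemma 3.1(4) and the inequality $\Lambda(\lfloor k/2\rfloor)\ge(1-1/k)\Lambda(k/2)$, which holds by concavity. ∎

Parts 4 and 5 of Lemma 3.1 turn Theorem 1.1 into the explicit entries of the table. We also record the continuous form of Theorem 5.1.

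**Corollary 5.6.** The functions in $\mathcal K_n$ that pass a given test of ratio $\theta\le4$ have volume at most
$$\exp\big(-N(\log\theta+H_n)+O(\varepsilon N)\big).$$

*Proof.* By Lemma 5.5 and Theorem 5.1, the volume is at most $n^{-3N}\exp\big(\Lambda(k_0/\theta)+O(\varepsilon N)\big)$. Apply Lemma 3.1(5). ∎

# PART 2: Consequences

## 6. $\mathcal K$: The volume and the typical shape

*Proof of Theorem 1.2.* Proposition 3.2 and Corollary 5.6 give
$$\frac1N\log\operatorname{vol}\mathcal K_n=-\log2-H_n+O(n^{-1/192})=-\frac12\log(2\pi en)+O(n^{-1/192}).$$
This is the volume formula.

Suppose the rest of the theorem fails. Then, along a subsequence, one of the following events has probability $e^{-o(N)}$: property 1 fails, property 2 fails from above, or property 2 fails from below. Let $k=k_0$, and let $\mathcal F\subseteq\mathcal G_n(k)$ be the image of that event under rounding. Put $\omega_r=kp_r/2$ for $r\ge1$, $\omega_0=0$, and $\omega_S=\omega_{|S|}$. The volume formula and Lemma 5.5 give
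$$\log|\mathcal F|\ge\sum_{S\ne\emptyset}\log\omega_S-o(N).\tag{6}$$

The increments and edge lengths of $\tilde z/k$ differ from those of $z$ by $O(n^{-2})$. The sizes $r$ with $p_r<n^{-3/2}$ have total weight $o(1)$. So every member of $\mathcal F/k$ fails in the same way, with $\delta/2$ in place of $\delta$.

Let $X$ be uniform on $\mathcal F$. We use the objects of Section 5 for the test $\sigma$, and show that $X/k$ has both properties in expectation, with error $o(1)$. This is the desired contradiction.

*Widths.* Let $\mathbf S$ be a uniform nonempty set, and put $t=(1+w_{\mathbf S})/\omega_{\mathbf S}$. By Lemma 5.4,
$$\mathbb Et=\frac2k\big(\mathbb E\langle w\rangle+n\big)\le1+o(1).$$
By (4) and (6), $\mathbb E\log t\ge-o(1)$. The function $t-1-\log t$ is nonnegative and vanishes only at $1$. It follows that $t\to1$ in probability, that $\mathbb Et\to1$, and that $\mathbb E\log t\to0$. Hence $t\to1$ in $L^1$, so
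$$\mathbb E\langle|w-\omega|\rangle=o(k).\tag{7}$$
It also follows that every inequality in (4) is an equality up to $o(N)$.

*Vertices.* Choose $i\in[n]$ uniformly, and order the other elements uniformly as $j_1,\dots,j_{n-1}$. Put
$$S_r=\{j_1,\dots,j_r\},\qquad Q^r=(S_r;i,j_{r+1}),\qquad d_r=X(S_r+i)-X(S_r).$$
Then $d_r-d_{r+1}=\sigma_{Q^r}(X)$, and
$$M_{Q^r}=\beta_{S_r}+\alpha_{S_{r+1}}+\alpha_{S_r+i}+\beta_{S_{r+1}+i}.$$
Since $\alpha+\beta\ge w$, for $r<r'$ we have
$$\sum_{r\le v<r'}M_{Q^v}\ge\sum_{r<v<r'}\big(w_{S_v}+w_{S_v+i}\big).$$
Define
$$Z=\sum_v\big(M_{Q^v}-\sigma_{Q^v}(X)\big)_++\sum_v\big(|w_{S_v}-\omega_v|+|w_{S_v+i}-\omega_{v+1}|\big).$$
Lemma 5.4 and (7) give $\mathbb EZ=o(k)$. Since $\omega_v=O(k/\sqrt n)$, we obtain
$$d_r-d_{r'}\ge k(\tau_r-\tau_{r'})-Z-O(k/\sqrt n)\qquad\text{for all } r\le r' .$$
Apply this to the pairs $(0,r)$ and $(r,n-1)$, and use $d_0\le k$ and $d_{n-1}\ge0$. The result is
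$$\max_r|d_r-k\tau_r|\le Z+O(k/\sqrt n).$$
So the largest of the averages in property 1 has expectation $o(1)$.

*Edges.* We have $\mathbb E\langle\sigma(X)\rangle\le k$ by Lemma 2.2, and $\mathbb E\langle M\rangle\ge k-o(k)$ by (3) and (7). With Lemma 5.4, this gives $\mathbb E\langle|\sigma(X)-M|\rangle=o(k)$.

Choose $r\in\{1,\dots,n-1\}$ with probability proportional to $p_r$. Then choose a uniform square $Q$ whose middle vertices have size $r$. The last estimate says that
$$\mathbb E\big[\,|\sigma_Q(X)-M_Q|/\omega_r\big]\to0 .$$
It remains to find the limit law of $M_Q/\omega_r$. Each vertex of $Q$ is within total variation distance $o(1)$ of a uniform set, so the following hold.

- By Lemma 5.3 and $p_r=O(n^{-1/2})$, we have $\mathbb ED_Q\to0$.
- By near equality in the third line of (4), the relative entropy of $\nu_S$ with respect to the uniform law on the integers of $[a_S,b_S]$ tends to $0$ in probability, for each vertex $S$ of $Q$. That vertex is stray with probability $o(1)$.
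- By (5) and the convergence $t\to1$, each vertex $S$ of $Q$ satisfies $b_S-a_S=w_S=(1+o(1))\omega_r$ with probability $1-o(1)$. Here we use that $\omega_{r\pm1}/\omega_r\to1$ and $\omega_r\to\infty$ in probability.

By Pinsker's inequality, given $Y$ and $Q$, the four values of $X$ on $Q$ are within expected total variation distance $o(1)$ of independent uniform variables on these four intervals. The quantity $M_Q$ is then the sum of their distances to one endpoint each. So $M_Q/\omega_r$ converges in law to $U_1+U_2+U_3+U_4$, and so does $\sigma_Q(X)/\omega_r$. This is property 2 in expectation. ∎

## 7. $\mathrm{HGP}$: Hypergraphic polytopes and Aguiar and Ardila's question

For $y\ge0$, the Minkowski sum $\sum_{A\ne\emptyset}y(A)\Delta_A$ of standard simplices has submodular function $z(S)=\sum_{A\cap S\ne\emptyset}y(A)$. It is *hypergraphic* when $y$ is also integral [1, Section 19.1].

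*Proof of Theorem 1.3.* We have
$$z([n])-z([n]\setminus S)=\sum_{A\subseteq S}y(A).$$
By Möbius inversion, $y\mapsto z$ is an automorphism of $\mathbb Z^N$. So the hypergraphic polytopes in $[0,k]^n$ are the integer points of $k\mathcal Y_n$, where
$$\mathcal Y_n=\Big\{y\ge0:\ \sum_{A\ni i}y(A)\le1\text{ for all }i\Big\}.$$
Hence $\rho_n=\operatorname{vol}\mathcal Y_n/\operatorname{vol}\mathcal K_n$.

The polytope $\mathcal Y_n$ lies in the simplex $\Sigma=\{y\ge0:\sum_A|A|\,y(A)\le n\}$. Since $\frac1N\sum_A\log|A|=\log(n/2)+O(1/n)$,
$$(\operatorname{vol}\Sigma)^{1/N}=n\Big(N!\prod_A|A|\Big)^{-1/N}=\big(1+O(1/n)\big)\frac{2e}N .$$

Conversely, a uniform point of $(1-1/n)\Sigma$ has coordinates $y(A)=(n-1)t_A/|A|$, where $t$ is uniform in the simplex $\{t\ge0:\sum t_A\le1\}$. The $t_A$ have mean $1/(N+1)$, variance at most $N^{-2}$, and negative covariances. Also $\sum_{A\ni i}1/|A|=N/n$. So $\sum_{A\ni i}y(A)$ has mean less than $1-1/n$ and variance at most $n^2/N$.

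By Chebyshev's inequality, $y\in\mathcal Y_n$ with probability at least $1-n^5/N$. Therefore $(\operatorname{vol}\mathcal Y_n)^{1/N}=(1+O(1/n))\,2e/N$. Dividing by the volume in Theorem 1.2 gives the result. ∎

## 8. Entropy functions

Zhang and Yeung [19] proved that any four discrete random variables satisfy
$$2I(3;4)\le I(1;2)+I(1;34)+3I(3;4\mid1)+I(3;4\mid2).$$
In terms of the joint entropy function $z$, this reads
$$3z(13)+3z(14)+3z(34)+z(23)+z(24)-z(1)-2z(3)-2z(4)-z(12)-4z(134)-z(234)\ge0.$$

*Proof of Theorem 1.4.* The coefficients of sets of sizes $1,2,3$ add up to $-5,10,-5$, and their absolute values add up to $22$. So they define a test on $4$-cubes with $\kappa=5$ and $\theta=11/5$.

Given a cube $(R;i_1,\dots,i_4)$, apply the inequality conditionally on each value of the variables indexed by $R$, and average. This shows that entropy functions pass the test. So do their limits.

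By Corollary 5.6 and Proposition 3.2, the almost entropic functions occupy at most a fraction $(2/\theta+o(1))^N=(10/11+o(1))^N$ of $\mathcal K_n$. ∎

## 9. Odd $k$, and ranks over finite fields

For odd $k$, Proposition 3.2 leaves one unit of the budget unused. That unit can be made to contribute to the leading term.

We select sets by their rank in a random matrix over a finite field, a device of Ellis, Ivan and Leader [5]. As we recall it, the three-level family below is essentially the one used by Tompkins for the diamond problem [18].

**Theorem 9.1.** For fixed odd $k\ge5$ and large $n$,
$$\log_2g_n(k)\ge\big(\lfloor k/2\rfloor+0.14\big)B.$$

*Proof.* Write $k=2h+1$ and $d=\lfloor n/2\rfloor$. Let $W$ be a set of $h+1\ge3$ consecutive integers containing $d-1$, $d$ and $d+1$. Consider
$$z(S)=2\sum_{r\in W}\min(|S|,r)-\min(|S|,d)-\xi(S),$$
where $\xi$ takes values in $\{0,1\}$ and vanishes unless $|S|\in W$. We have $z(\{i\})=k$ and $z([n])=z([n]\setminus i)$.

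As in Proposition 3.2, an edge length can be negative only in the following situation: the middle vertices have size $d$, and $\xi$ is $1$ on both of them and $0$ on the top and bottom vertices.

Choose vectors $v_1,\dots,v_n\in\mathbb F_4^d$, and let the rank of $S$ be the dimension of the span of its vectors. Impose the following values:

- $\xi(S)=0$ if $|S|=d$ and the rank of $S$ is not $d-1$;
- $\xi(S)=1$ if $|S|=d-1$ and $S$ has rank $d-2$;
- $\xi(S)=1$ if $|S|=d+1$ and $S$ has rank $d-1$.

Suppose both middle vertices have $\xi=1$, so that both have rank $d-1$. Either the bottom vertex has rank $d-2$, or it spans the same space as both middle vertices and the top vertex has rank $d-1$. In each case the edge length is nonnegative. So every choice of the remaining values of $\xi$ gives a member of $\mathcal G_n(k)$.

Now take the $v_i$ independent and uniform. Put $P_j=\prod_{i=1}^j(1-4^{-i})$. By the standard count of matrices of given rank, a uniform $(s+\mu)\times(s+\nu)$ matrix over $\mathbb F_4$ has rank $s$ with probability tending to $4^{-\mu\nu}P_\infty/(P_\mu P_\nu)$ as $s\to\infty$. This equals $\frac49P_\infty$ for $(\mu,\nu)=(1,1)$, and $\frac{16}{135}P_\infty$ for $(1,2)$ and $(2,1)$.

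The expected number of unconstrained values of $\xi$ is therefore
$$\Big(h+\frac49P_\infty-\frac{32}{135}P_\infty+o(1)\Big)B=\Big(h+\frac{28}{135}P_\infty+o(1)\Big)B.$$
Since $P_\infty>0.68$, this exceeds $(h+0.14)B$ for large $n$. Some choice of the vectors attains the expectation. ∎

## Appendix A. Future directions and open questions

- Determine the limit of $\log_2g_n(k)/B$ for fixed odd $k\ge3$, if it exists. Section 9 suggests a connection with forbidden subposet problems.
- For fixed even $k$, find $g_n(k)$ up to a factor $1+o(1)$.
- The exponent $1/192$ was not optimized. What is the true second term of $\log\operatorname{vol}\mathcal K_n$?
- Theorem 1.2 describes typical vertices. Is there also a limit shape in the Hausdorff metric?
- Is the fraction in Theorem 1.4 at least $c^N$ for some $c>0$?
- Find the analogous counts for the deformations of the other Coxeter permutahedra.

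## References

1. M. Aguiar and F. Ardila, *Hopf monoids and generalized permutahedra*, arXiv:1709.07504.
2. N. Bansal, R. Pendavingh, and J. van der Pol, *On the number of matroids*, Combinatorica 35 (2015).
3. T. Cover and J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
4. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.
5. D. Ellis, M.-R. Ivan, and I. Leader, *Turán densities for daisies and hypercubes*, Bull. London Math. Soc. 56 (2024).
6. R. Graham and N. Sloane, *Lower bounds for constant weight codes*, IEEE Trans. Inform. Theory 26 (1980).
7. S. Im and D. Kim, *On the enumeration of polymatroids*, preprint (quoted from memory).
8. J. Kahn, *Entropy, independent sets and antichains: a new approach to Dedekind's problem*, Proc. Amer. Math. Soc. 130 (2002).
9. D. Kleitman, *On Dedekind's problem: the number of monotone Boolean functions*, Proc. Amer. Math. Soc. 21 (1969).
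10. D. Knuth, *The asymptotic number of geometries*, J. Combin. Theory Ser. A 16 (1974).
11. G. Kozma, T. Meyerovitch, R. Peled, and W. Samotij, *What does a typical metric space look like?*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024).
12. G. Loho, A. Padrol, and G. Poullot, *Many rays of the submodular cone*, arXiv:2510.03177.
13. A. Montanari, *Estimating random variables from random sparse observations*, Eur. Trans. Telecommun. 19 (2008).
14. A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
15. P. Raghavendra and N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, Proc. SODA, 2012.
16. T. Savitsky, *Enumeration of 2-polymatroids on up to seven elements*, SIAM J. Discrete Math. 28 (2014).
17. R. Sonthalia, A. Seigal, and G. Montúfar, *Supermodular rank: set function decomposition and optimization*, arXiv:2305.14632.
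18. C. Tompkins, *An improved lower bound for the diamond problem*, preprint (quoted from memory).
19. Z. Zhang and R. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inform. Theory 44 (1998).
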